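\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cbar}{\overline{c}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ddiv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

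\begin{document}

\title[Surface fibrations and pairs of complexity two]{Cluster type surface fibrations and Calabi--Yau pairs of complexity two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moraga and Y\'a\~nez determined when a surface fibration of complexity two, in standard form over a toric variety, is of cluster type. We give a criterion that holds in any complexity, in any relative Picard rank, and over any cluster type base. A strict crepant surface fibration over such a base is of cluster type if and only if the boundary of its generic fiber is a cycle without monodromy and an associated root lattice is of type $A$. As a consequence, we decide the cluster type property for every Calabi--Yau pair of complexity two. The reduction to the generic fiber is proved in every relative dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

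\section{Introduction}

A Calabi--Yau pair is a projective log canonical pair $(X,B)$ with $K_X+B\sim_\qq 0$. It has index one if $K_X+B\sim 0$. The distance from $(X,B)$ to toric geometry is measured by the \emph{complexity}
\[
c(X,B)=\dim X+\dim_\qq \Cl_\qq(X)-|B|,
\]
where $|B|$ is the sum of the coefficients of $B$. This number is non-negative, and a pair of index one and complexity zero is toric~\cite{BMSZ18}. A pair of index one and complexity one is of \emph{cluster type}~\cite{ELY25}. Roughly, this means that $X\setminus B$ contains a dense algebraic torus, up to a subset of codimension two (see Definition~\ref{def:ct}). Cluster type pairs have index one, so we restrict to this index throughout.

In complexity two, the cluster type property can fail. The main result of Moraga and Y\'a\~nez is the following criterion.

\begin{theorem}[{\cite[Theorems 1.7 and 1.8]{MY24}}]\label{thm:MY}
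Let $(X,B)\to(T,B_T)$ be a standard model of relative dimension two over a toric pair, with general fiber $(F,B_F)$. Suppose that $(X,B)$ has index one and complexity two. Then $(X,B)$ is of cluster type precisely when $B_F$ has a node, the horizontal components of $B$ remain irreducible on $F$, and
\begin{itemize}
\item $\vol(F)\geq 5$, if $\rho(X/T)=1$;
\item some component of $B_F$ has positive square, if $\rho(X/T)=2$.
\end{itemize}
\end{theorem}

Here, a standard model is a crepant fibration $f$ without degenerate divisors such that $f^{-1}(B_T)\subseteq B$, $\rho(X/T)\leq 2$, and $F$ is smooth along $B_F$.

Theorem~\ref{thm:MY} does not reach all pairs of complexity two. The reduction in \cite[Theorem 1.4]{MY24} assumes that $X$ is of Fano type, and in one of its two cases it only produces a cluster type cover of degree at most two of a birational model. Two later works go beyond complexity two in low dimension. Sufficient conditions for threefolds fibered in conics, or in del Pezzo surfaces of degree at least five, are given in~\cite[Section 2]{AdSFYM26}. Moraga and Z\'u\~niga characterize cluster type pairs on complex klt surfaces in~\cite[Theorem 1.1]{MZ26}.

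In this article, we remove from Theorem~\ref{thm:MY} the hypotheses on the complexity, the relative Picard rank, the degenerate divisors, and the singularities of the fiber, and we allow non-toric bases. We then decide the cluster type property for all pairs of complexity two.

\subsection{Surface fibrations}

Let $f\colon (X,B)\to (Z,B_Z)$ be a crepant fibration between Calabi--Yau pairs of index one. We call $f$ \emph{strict} if every prime divisor of $X$ that maps into the non-klt locus of $(Z,B_Z)$ is a component of $B$. Over a toric base, this follows from the inclusion $f^{-1}(B_T)\subseteq B$. It is the only property of standard models that we keep.

Assume that $f$ has relative dimension two. Let $Y$ be the minimal resolution of the geometric generic fiber, and let $K_Y+D$ be the pull-back of $K_X+B$. If $D$ has a node, then $Y$ is rational and $D$ is a cycle of rational curves. In this case, we let
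\[
\Lambda(f)\subset \Pic(Y)
\]
be the lattice of classes that are orthogonal to all the components of $D$ and to the pull-backs of all Weil divisors on $X$. The pull-back is obtained by restricting to the fiber and then pulling back in the sense of Mumford. A lattice is \emph{of type $A$} if it is an orthogonal sum, possibly empty, of root lattices $A_m$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $f\colon (X,B)\to(Z,B_Z)$ be a strict crepant fibration of relative dimension two between Calabi--Yau pairs of index one. Assume that $(Z,B_Z)$ is of cluster type. Then $(X,B)$ is of cluster type if and only if:
\begin{enumerate}
\item the curve $D$ has a node,
\item every irreducible component of $D$ is defined over $\kk(Z)$, and
\item the lattice $\Lambda(f)$ is of type $A$.
\end{enumerate}
\end{theorem}

Conditions (1) and (2) are those of Theorem~\ref{thm:MY}, and (3) replaces its two numerical conditions. The lattice depends on the fibration and not only on its general fiber. This is unavoidable: in Example~\ref{ex:cubics}, we give two fibrations in smooth cubic surfaces with irreducible nodal boundary, both of complexity three, of which exactly one is of cluster type. The theorem is false without strictness (see Example~\ref{ex:strict}).

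Condition (3) can also be tested with the minimal model program (MMP).

\begin{theorem}\label{thm:mmp}
In the setting of Theorem~\ref{thm:main}, assume that {\rm (1)} and {\rm (2)} hold. Let $S$ be the surface over $\kk(Z)$ obtained from the generic fiber by minimally resolving the singular points in the image of $D$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] the pair $(X,B)$ is of cluster type,
\item[(ii)] some $K_S$-MMP ends with a Mori fiber space $S'$ with $K_{S'}^2\geq 5$, and
\item[(iii)] every $K_S$-MMP ends with a Mori fiber space $S'$ with $K_{S'}^2\geq 5$.
\end{enumerate}
If $S$ is smooth, these conditions hold if and only if $S$ is rational over $\kk(Z)$.
\end{theorem}

When $Z$ is a point, Theorem~\ref{thm:main} amounts to the theorem of Moraga and Z\'u\~niga (see Remark~\ref{rem:recover}), so we claim no novelty in that case. Their proof also runs an MMP and examines the resulting Mori fiber space. Over a base of positive dimension, the singularities of the fiber interact with the Galois action, and $\Lambda(f)$ records both. Lattices of this kind were used by Kuznetsov and Prokhorov to classify del Pezzo varieties~\cite{KP22}. The lattices $D_m$ and $E_m$ also appear, as orthogonal complements of the boundary, in Mandel's classification of rank two cluster varieties~\cite{Man19}.

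\subsection{Calabi--Yau pairs of complexity two}

Every Calabi--Yau pair $(X,B)$ of index one carries a natural fibration. Let $u_1,\dots,u_r$ be a basis of the free abelian group $\mathcal{O}(X\setminus B)^*/\kk^*$, and let $X'$ be the normalized graph of $(u_1,\dots,u_r)\colon X\dashrightarrow(\pp^1)^r$. In Proposition~\ref{prop:units}, we show that $X'\to X$ only extracts log canonical places and that $X'\to(\pp^1)^r$ is a strict crepant fibration onto a toric pair. We call it the \emph{unit fibration} of $(X,B)$. Its relative dimension is
\begin{equation}\label{eq:fine}
\cbar(X,B):=\dim X-r, \quad\text{and}\quad c(X,B)=\cbar(X,B)+\dim_\qq\Cl_\qq(X\setminus B).
\end{equation}

\begin{theorem}\label{thm:comp2}
Let $(X,B)$ be a Calabi--Yau pair of index one with $\cbar(X,B)\leq 2$, for instance, one of complexity two. Let $f$ be its unit fibration.
\begin{enumerate}
\item[(i)] If $\cbar(X,B)=0$, then $(X,B)$ is of cluster type.
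\item[(ii)] If $\cbar(X,B)=1$, then $(X,B)$ is of cluster type if and only if the general fiber of $f$ is rational.
\item[(iii)] If $\cbar(X,B)=2$, then $(X,B)$ is of cluster type if and only if $f$ satisfies conditions {\rm (1)--(3)} of Theorem~\ref{thm:main}.
\end{enumerate}
Moreover, if $c(X,B)=\cbar(X,B)=2$, then condition {\rm (3)} may be replaced with
\[
|\det D^\perp|>\rank D^\perp,
\]
where $D^\perp\subset\Pic(Y)$ is the orthogonal complement of the components of $D$.
\end{theorem}

No Fano type assumption is made, and no fibration has to be given in advance. Parts (i) and (ii) are essentially contained in~\cite{ELY25}. Besides complexity two, the theorem covers all pairs of complexity three with $\Cl_\qq(X\setminus B)\neq 0$. It also covers all threefold pairs whose boundary components are linearly dependent in $\Cl_\qq(X)$.

\subsection{Fibrations of arbitrary relative dimension}

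The previous results rest on the following theorem, which has no restriction on the dimension of the fibers. A prime divisor is \emph{$f$-exceptional} if its image has codimension at least two.

\begin{theorem}\label{thm:fibration}
Let $f\colon(X,B)\to(Z,B_Z)$ be a crepant fibration between Calabi--Yau pairs of index one, with generic fiber $(X_\eta,B_\eta)$.
\begin{enumerate}
\item[(i)] If $(Z,B_Z)$ is of cluster type and $(X_\eta,B_\eta)$ is of cluster type over $\kk(Z)$, then $(X,B)$ is of cluster type.
\item[(ii)] If $f$ is strict and $(X,B)$ is of cluster type, then $(X_\eta,B_\eta)$ is of cluster type over $\kk(Z)$. If, in addition, every $f$-exceptional divisor lies in $B$, then $(Z,B_Z)$ is of cluster type.
\end{enumerate}
\end{theorem}

The closest earlier statements concern strict conic fibrations~\cite[Theorem 1.5]{MY24} and toric bases~\cite[Theorem 3.4]{AdSFM24}. By (ii), the assumption on the base in Theorem~\ref{thm:main} is itself necessary whenever $f$ has no exceptional divisors outside $B$. For these fibrations, we thus have a criterion over every Calabi--Yau base of index one. We also obtain the converse of the known fact that products of cluster type pairs are of cluster type.

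\begin{corollary}\label{cor:product}
A product of two Calabi--Yau pairs of index one is of cluster type if and only if both factors are of cluster type.
\end{corollary}

In Section~\ref{sec:ex}, we show by examples that the hypotheses of Theorem~\ref{thm:main} and Theorem~\ref{thm:fibration}.(ii) are needed, and we indicate what remains open.

\section{Preliminaries}

The ground field $\kk$ is algebraically closed of characteristic zero. In order to treat generic fibers, we also work over an arbitrary field $L$ of characteristic zero. Varieties are geometrically integral, and pairs are normal and projective. In this section, we fix the language of volume forms, torus charts, and crepant fibrations. We refer to~\cite{Kol13} for singularities of pairs.

\subsection{Volume forms}

Let $(X,B)$ be a Calabi--Yau pair of index one over $L$. There is a rational top form $\omega_X$, unique up to $L^*$, with $\ddiv(\omega_X)=-B$. For a prime divisor $E$ over $X$, we write $v_E$ for its valuation. Its log discrepancy is
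\[
a_E(X,B)=1+\ord_E(\omega_X).
\]
Hence $\ord_E(\omega_X)\geq -1$, with equality exactly for the log canonical places. A birational map between two such pairs is \emph{crepant} if it identifies their forms up to a scalar. We say that $E$ is a \emph{divisor on $X$} if its center on $X$ has codimension one. For $x=(x_1,\dots,x_n)$, we write $\dlog x=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$.

Let $X\dashrightarrow Z$ be a dominant map and let $Q$ be a prime divisor over $X$. By Abhyankar's inequality, the restriction of $v_Q$ to $L(Z)$ is either trivial or equal to $e\,v_P$, where $e\geq1$ and $P$ is a prime divisor over $Z$. In the second case, we say that $Q$ \emph{lies over} $P$.

\begin{lemma}\label{lem:pullback}
Let $\theta$ be the pull-back to $X$ of a non-zero rational top form $\omega$ on $Z$.
\begin{enumerate}
\item If $v_Q$ is trivial on $L(Z)$, or if $Q$ lies over $P$ and $\ord_P(\omega)\geq 0$, then $\theta$ is regular at the generic point of $Q$.
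\item If $Q$ lies over $P$ and $\ord_P(\omega)=-1$, then $\theta$ has at worst a logarithmic pole along $Q$. If moreover $\dim X=\dim Z$, then $\ord_Q(\theta)=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the local ring of $Q$ contains $L(Z)$, respectively the local ring of $P$. For (2), write $\omega=\frac{dp}{p}\wedge\beta$, where $p$ is a uniformizer at $P$ and $\beta$ is regular. We have $p=wq^e$, where $q$ is a uniformizer at $Q$ and $w$ is a unit. Thus $\theta$ is logarithmic, and its residue is $e$ times the pull-back of $\beta|_P\neq0$. If $\dim X=\dim Z$, then $\theta$ is a top form with non-zero residue, so it has a simple pole.
\end{proof}

\subsection{Cluster type pairs}

The following is the definition of~\cite{EFM24,MY24}, written in coordinates and over any field.

\begin{definition}\label{def:ct}
Let $(X,B)$ be an $n$-dimensional Calabi--Yau pair of index one over $L$. A \emph{torus chart} of $(X,B)$ is a tuple $x=(x_1,\dots,x_n)$ of rational functions such that:
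\begin{enumerate}
\item $L(X)=L(x)$ and $\omega_X\in L^*\cdot\dlog x$, and
\item every prime divisor of $\Gm^n={\rm Spec}\,L[x_1^{\pm1},\dots,x_n^{\pm1}]$ is a divisor on $X$.
\end{enumerate}
The pair is of \emph{cluster type} over $L$ if it admits a torus chart.
\end{definition}

Condition (1) says that $x$ defines a crepant birational map to $(\pp^n,\Sigma^n)$, where $\Sigma^n$ is the sum of the coordinate hyperplanes. The form $\omega_X$ has order zero along the divisors in (2), so none of them is a component of $B$. This gives the next lemma.

\begin{lemma}\label{lem:bir}
Let $h\colon (X',B')\to(X,B)$ be a crepant birational morphism between Calabi--Yau pairs of index one. Every torus chart of $(X,B)$ is a torus chart of $(X',B')$. The converse holds if $h$ only extracts log canonical places.
\end{lemma}

\subsection{Crepant fibrations}

A \emph{fibration} is a surjective morphism $f\colon X\to Z$ with $f_*\mathcal{O}_X=\mathcal{O}_Z$. Let $(X,B)$ be a Calabi--Yau pair. The \emph{discriminant} of $f$ is the divisor $\sum_P b_PP$ on $Z$, where $1-b_P$ is the log canonical threshold of $f^*P$ with respect to $(X,B)$ over the generic point of $P$. It is effective because $B$ is.

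If $(Z,B_Z)$ is a Calabi--Yau pair and $B_Z$ is the discriminant, we say that $f\colon(X,B)\to(Z,B_Z)$ is a \emph{crepant fibration}. When both pairs have index one, we write
\[
\omega_X=\omega_Z\wedge\omega_\eta,
\]
where $\omega_\eta$ is a top form on the generic fiber $X_\eta$ over $\kk(Z)$. Then $(X_\eta,B_\eta)$ is a Calabi--Yau pair of index one, with $\ddiv(\omega_\eta)=-B_\eta$.

\subsection{Complexity}

Let $B$ be reduced. We have an exact sequence
\[
0\to\mathcal{O}(X\setminus B)^*/\kk^*\to\zz^{|B|}\to\Cl(X)\to\Cl(X\setminus B)\to0.
\]
It proves the equality in~\eqref{eq:fine}. In the terminology of~\cite{MY24}, the number $\cbar(X,B)$ is the fine complexity of the decomposition of $B$ into prime divisors.

\subsection{Root lattices}

Our root lattices are negative definite. Inside the lattice $\bigoplus_{i=1}^m\zz e_i$ with $e_i\cdot e_j=-\delta_{ij}$, the vectors with coordinate sum zero form $A_{m-1}$, and those with even coordinate sum form $D_m$. The decomposition of a root lattice into irreducible ones is unique. In particular, a lattice of type $A$ has no orthogonal summand isomorphic to $E_6$, $E_7$, $E_8$, or $D_m$ with $m\geq4$.

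\section{Reduction to the generic fiber}

In this section, we prove Theorem~\ref{thm:fibration}. The first lemma says that vertical divisors never obstruct the existence of a torus chart.

\begin{lemma}\label{lem:vertical}
Let $(X,B)$ be a Calabi--Yau pair of index one over $L$. Let $t=(t_1,\dots,t_r)$ and $x=(x_1,\dots,x_d)$ satisfy $L(X)=L(t,x)$ and $\omega_X\in L^*\cdot\dlog t\wedge\dlog x$. Assume that:
\begin{enumerate}
\item every prime divisor of $\Gm^r\times\Gm^d$ that dominates $\Gm^r$ is a divisor on $X$, and
\item for every prime divisor $P\subset\Gm^r$, some divisor on $X$ lies over $P$.
\end{enumerate}
Then $(X,B)$ is of cluster type.
\end{lemma}

\begin{proof}
Only finitely many prime divisors of $\Gm^r\times\Gm^d$ fail to be divisors on $X$. By (1), each of them has the form $P\times\Gm^d$. We show how to decrease their number.

Let $p\in L[t^{\pm1}]$ be an equation of such a $P$. Let $Q$ be a divisor on $X$ that lies over $P$, and set $e=v_Q(p)\geq1$. By Lemma~\ref{lem:pullback}, the form $p^{-1}\dlog t$ is logarithmic along $Q$. So is each $dx_i/x_i$. Hence $p^{-1}\omega_X$ has at most a simple pole along $Q$, that is,
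\[
\ord_Q(\omega_X)-e\geq-1.
\]
Since $B$ is effective, we have $\ord_Q(\omega_X)\leq0$. Therefore $e=1$ and $\ord_Q(\omega_X)=0$.

Replace each $x_i$ with $x_ip^{-v_Q(x_i)}$. This does not change $\dlog t\wedge\dlog x$, and it does not change the torus over $\Gm^r\setminus P$. Now all the coordinates are units at $Q$, so $v_Q$ has a center on the new torus. This center is contained in $P\times\Gm^d$. The torus is smooth and $\omega_X$ is regular on it, so $\omega_X$ vanishes along every exceptional divisor over the torus. As $\ord_Q(\omega_X)=0$, the center is a divisor. Thus, the new $P\times\Gm^d$ is the divisor $Q$ on $X$. After finitely many steps, we obtain a torus chart.
\end{proof}

Next, we show that a strict fibration becomes a coordinate projection in every torus chart. This is a logarithmic analogue of a classical property of fibrations on complex tori (cf.~\cite{Uen75}).

\begin{proposition}\label{prop:monomial}
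Let $f\colon(X,B)\to(Z,B_Z)$ be a strict crepant fibration between Calabi--Yau pairs of index one, and let $r=\dim Z$. Let $(x_1,\dots,x_n)$ be a torus chart of $(X,B)$. After a monomial change of coordinates, we have
\[
\kk(Z)=\kk(x_1,\dots,x_r)\quad\text{and}\quad\omega_Z\in\kk^*\cdot\dlog(x_1,\dots,x_r).
\]
\end{proposition}

\begin{proof}
We may assume that $r>0$. Regard $\theta=f^*\omega_Z$ as a non-zero rational $r$-form on $\pp^n$.

Let $Q$ be a prime divisor of $\Gm^n$. It is a divisor on $X$ that is not contained in $B$. By strictness, $f(Q)$ is not contained in the non-klt locus of $(Z,B_Z)$. If $Q$ lies over $P$, then $f(Q)$ is the center of $P$. Hence $a_P(Z,B_Z)>0$, which means that $\ord_P(\omega_Z)\geq0$. By Lemma~\ref{lem:pullback}.(1), the form $\theta$ is regular along $Q$. Since $(Z,B_Z)$ is log canonical, Lemma~\ref{lem:pullback} also shows that $\theta$ has at worst logarithmic poles along $\Sigma^n$. Writing $M$ for the character lattice of the torus, we conclude that
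\[
\theta\in H^0\bigl(\pp^n,\Omega^r_{\pp^n}(\log\Sigma^n)\bigr)={\textstyle\bigwedge^r}M_\kk.
\]
At a general point, $\theta$ is decomposable, being the pull-back of a top form. Thus $\theta$ generates $\bigwedge^rW$ for an $r$-dimensional subspace $W\subset M_\kk$.

For $\nu\in M_\kk^\vee$, let $\partial_\nu$ be the derivation given by $\partial_\nu(x^m)=\langle\nu,m\rangle x^m$. The derivations $\partial_\nu$ with $\nu\in W^\perp$ span the kernel of $\theta$, which is the space of derivations of $\kk(X)$ over $\kk(Z)$. As $\kk(Z)$ is algebraically closed in $\kk(X)$, it is the common kernel of these $\partial_\nu$. In particular, it contains $x^m$ for every $m\in M':=M\cap W$.

Conversely, let $a/b\in\kk(Z)^*$, where $a$ and $b$ are coprime Laurent polynomials, and let $\nu\in W^\perp$. From $b\,\partial_\nu a=a\,\partial_\nu b$, we get $\partial_\nu a=\lambda a$ and $\partial_\nu b=\lambda b$ for some Laurent polynomial $\lambda$. The Newton polytope of $\partial_\nu a$ is contained in that of $a$, so $\lambda$ is constant. Therefore $\nu$ takes the same value on all the exponents occurring in $a$ and $b$. This holds for every $\nu\in W^\perp$, so these exponents lie in a single coset of $M'$.

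We have shown that $\kk(Z)$ is generated by the characters in $M'$. Hence the saturated sublattice $M'$ has rank $r$, and $W=M'_\kk$. It remains to extend a basis of $M'$ to a basis of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibration}]
Set $r=\dim Z$ and $d=\dim X-r$.

We first prove (i). Let $t$ be a torus chart of $(Z,B_Z)$, and let $x$ be a torus chart of $(X_\eta,B_\eta)$. We may take $\omega_Z=\dlog t$. Then
\[
\omega_X=u\cdot\dlog t\wedge\dlog x\quad\text{for some }u\in\kk(Z)^*.
\]
Let $P\subset Z$ be a prime divisor with coefficient $b$ in $B_Z$. Consider the divisor $E=P\times\pp^d$ on the birational model $Z\times\pp^d$ of $X$. We have $v_E(f^*P)=1$ and $\ord_E(\omega_X)=v_P(u)-b$. The pair $(X,B+(1-b)f^*P)$ is log canonical over the generic point of $P$, so
\[
0\leq 1+(v_P(u)-b)-(1-b)=v_P(u).
\]
Thus $u$ has no poles on $Z$, and so it is constant.

Now we apply Lemma~\ref{lem:vertical}. Its first hypothesis holds because $x$ is a torus chart of the generic fiber. For the second, every prime divisor $P\subset\Gm^r$ is a divisor on $Z$, and any component of $f^*P$ that dominates $P$ lies over $P$. Hence $(X,B)$ is of cluster type.

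We turn to (ii). Take a torus chart as in Proposition~\ref{prop:monomial}. Then $\omega_\eta$ is a constant multiple of $\dlog(x_{r+1},\dots,x_n)$. The prime divisors of $\Gm^d$ over $\kk(Z)$ are the prime divisors of $\Gm^n$ that dominate $\Gm^r$. They are divisors on $X$ that dominate $Z$, so they are divisors on $X_\eta$. Therefore $(x_{r+1},\dots,x_n)$ is a torus chart of the generic fiber.

Finally, assume that the $f$-exceptional divisors lie in $B$. Let $P\subset\Gm^r$ be a prime divisor. Then $Q=P\times\Gm^d$ is a divisor on $X$ that is not contained in $B$ and does not dominate $Z$. By assumption, $f(Q)$ is a divisor. As $f(Q)$ is the center of $P$ on $Z$, we conclude that $(x_1,\dots,x_r)$ is a torus chart of $(Z,B_Z)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Both projections are strict crepant fibrations without exceptional divisors. The generic fiber of each one is a base change of the other factor. So the statement follows from Theorem~\ref{thm:fibration}.
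\end{proof}

\section{Surfaces over non-closed fields}

In this section, we characterize cluster type surface pairs over $L$. For smooth surfaces over an algebraically closed field, this is~\cite[Proposition 1.3]{GHK15}.

Let $G={\rm Gal}(\overline{L}/L)$. Given a surface $S$ over $L$, we write $Y\to S_{\overline L}$ for the minimal resolution. The group $G$ acts on $\Pic(Y)$. If $(S,C)$ is a Calabi--Yau pair of index one, we set $D=-\ddiv_Y(\omega_S)$. An irreducible rational curve with one node counts as a cycle.

\begin{lemma}\label{lem:cycle}
The divisor $D$ is effective and reduced, with at worst nodes. Each connected component of the exceptional locus of $Y\to S_{\overline L}$ is either contained in $D$, or is disjoint from $D$ and lies over a Du Val point. If $D$ has a node, then $Y$ is rational and $D$ is a cycle of rational curves.
\end{lemma}

\begin{proof}
The divisor $-D\sim K_Y$ is nef over $S_{\overline L}$, so $D\geq0$ by the negativity lemma. It is reduced and nodal because $(Y,D)$ is log canonical. An exceptional curve $E\not\subset D$ satisfies $0\leq D\cdot E=-K_Y\cdot E\leq0$. Hence it is a $(-2)$-curve disjoint from $D$. This proves the second statement.

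By adjunction, each connected component of $D$ is a smooth curve of genus one or a cycle of rational curves. Suppose that there is a cycle. Then $Y$ has negative Kodaira dimension. On an irrational ruled surface, the rational curves lie in fibers, and the fibers are trees. So $Y$ is rational. Finally, $H^1(Y,\mathcal{O}_Y(-D))=H^1(Y,K_Y)=0$, so $D$ is connected.
\end{proof}

\begin{definition}
The pair $(S,C)$ is \emph{split} if $D$ has a node and $G$ fixes every log canonical place of $(Y,D)$. It is \emph{prepared} if it is split, $S$ has Du Val singularities, and $S$ is smooth along $C$.

For a geometrically rational surface $S$ with Du Val singularities, we let $\Lambda(S)\subset\Pic(Y)$ be the orthogonal complement of the pull-back of $\Pic(S)$.
\end{definition}

\begin{lemma}\label{lem:split}
Let $(S,C)$ be a Calabi--Yau surface pair of index one over $L$.
\begin{enumerate}
\item Being split is invariant under crepant birational maps over $L$. In particular, cluster type pairs are split.
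\item The pair is split if and only if $D$ is a cycle, and $G$ fixes its components and preserves the orientation of its dual graph. In this case, the nodes of $D$ are $L$-points.
\item Assume that $(S,C)$ is split. Let $S^\circ\to S$ be the minimal resolution of the singular points in the image of $D$, and let $(S^\circ,C^\circ)$ be the crepant pull-back. Then $(S^\circ,C^\circ)$ is prepared, and it is of cluster type if and only if $(S,C)$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
The log canonical places of $(Y,D)$ are the components of $D$ and the divisors obtained by repeatedly blowing up nodes. So $D$ has a node if and only if there are infinitely many of them. This proves (1), as $(\pp^2,\Sigma^2)$ is split. Both conditions in (2) say that $D$ is a cycle and $G$ fixes each of its nodes together with the two branches there. Part (3) follows from Lemma~\ref{lem:cycle} and Lemma~\ref{lem:bir}.
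\end{proof}

The next two lemmas compute $\Lambda(S)$ along an MMP.

\begin{lemma}\label{lem:contraction}
Let $h\colon S\to S'$ be a birational morphism between geometrically rational surfaces over $L$ with Du Val singularities. Assume that the exceptional locus of $h$ maps to the smooth locus of $S'$. Then $\Lambda(S)\simeq\Lambda(S')\oplus A$, where $A$ is of type $A$. If $h$ is the blow-up of an $L$-point, then $A=0$.
\end{lemma}

\begin{proof}
The induced morphism $Y\to Y'$ of minimal resolutions is a composition of $m$ blow-ups, centered away from the exceptional curves of $Y'\to S'_{\overline L}$. We get a $G$-invariant orthogonal decomposition
\[
\Pic(Y)=\Pic(Y')\oplus I,\qquad I=\zz e_1\oplus\dots\oplus\zz e_m,
\]
where $e_i\cdot e_j=-\delta_{ij}$ and $K_Y\cdot e_i=-1$. The $e_i$ are the only classes $e\in I$ with $e^2=K_Y\cdot e=-1$, so $G$ permutes them.

The exceptional curves of $Y\to S_{\overline L}$ are of two kinds. Those over singular points of $S'$ are exactly the exceptional curves of $Y'\to S'_{\overline L}$. The others are contracted in $Y'$. Their classes lie in $I$, have square $-2$, and are orthogonal to $K_Y$, so they have the form $e_i-e_j$. Consider the equivalence relation on $\{1,\dots,m\}$ generated by the action of $G$ and by these pairs $(i,j)$. Let $O_1,\dots,O_s$ be its classes.

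The pull-back of $\Pic(S)_\qq$ consists of the $G$-invariant classes that are orthogonal to the exceptional curves of $Y\to S_{\overline L}$. Hence it is spanned by the pull-back of $\Pic(S')_\qq$ and the vectors $\sum_{i\in O_k}e_i$. Taking orthogonal complements, we obtain
\[
\Lambda(S)=\Lambda(S')\oplus A_{|O_1|-1}\oplus\dots\oplus A_{|O_s|-1}.
\]
For the blow-up of an $L$-point, we have $m=1$.
\end{proof}

\begin{lemma}\label{lem:mfs}
Let $S$ be a geometrically rational surface over $L$ with Du Val singularities. Assume that $S$ is a Mori fiber space and $K_S^2\leq4$. Then $\Lambda(S)$ is isomorphic to $E_6$, $E_7$, $E_8$, or $D_m$ with $m\geq4$.
\end{lemma}

\begin{proof}
If $\rho(S)=1$, then $Y$ is a weak del Pezzo surface and $\Lambda(S)=K_Y^\perp$. For $K_S^2=4,3,2,1$, this lattice is $D_5,E_6,E_7,E_8$, respectively (see~\cite[Section 8.2]{Dol12}).

Otherwise, $\Pic(S)_\qq$ is spanned by $K_S$ and the class $\ell$ of a geometric fiber. The surface $Y$ is obtained from a Hirzebruch surface by $m=8-K_S^2\geq4$ blow-ups, compatibly with the ruling. Thus $\ell^\perp=\zz\ell\oplus\bigoplus_{i=1}^m\zz e_i$. The class $a\ell+\sum a_ie_i$ has square $-\sum a_i^2$, and it is orthogonal to $K_Y$ if and only if $2a+\sum a_i=0$. Therefore $\Lambda(S)\simeq D_m$.
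\end{proof}

Now we construct torus charts. The use of a boundary component of non-negative square to produce a ruling is taken from~\cite[Section 6]{MY24} and~\cite[Lemma 3.1]{MZ26}. Splitness makes it available over $L$.

\begin{lemma}\label{lem:ruling}
Let $(S,C)$ be a prepared pair, and let $C_1,\dots,C_b$ be the components of $C$. Then $(S,C)$ is of cluster type in each of the following cases:
\begin{enumerate}
\item $b\geq2$ and $C_i^2>0$ for some $i$;
\item $b\geq3$ and $C_i^2=0$ for some $i$;
\item $K_S^2\geq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nodes of $C$ are $L$-points. By Lemma~\ref{lem:bir}, we are free to blow them up. Blowing up nodes on $C_i$ reduces (1) to (2).

In case (2), number the components cyclically so that $C_1^2=0$. After blowing up a node outside $C_1$, we may assume that $b\geq4$. The curve $C_1$ is smooth and rational, and it lies in the smooth locus of a geometrically rational surface. So $|C_1|$ is a base point free pencil, which defines $\pi\colon S\to\pp^1_L$. The curves $C_2$ and $C_b$ are sections of $\pi$. The chain $C_3+\dots+C_{b-1}$ lies in the fiber over an $L$-point different from $\pi(C_1)$. Choose a coordinate $t$ on $\pp^1_L$ for which these two points are $0$ and $\infty$.

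The generic fiber of $\pi$, with its two boundary points, is $(\pp^1_{L(t)},\{0\}+\{\infty\})$. If $x$ is its coordinate, then $\omega_S=u\cdot\dlog(t,x)$ for some $u\in L(t)^*$. The residue of $\omega_S$ along $C_2$ is $\pm u\,dt/t$. By adjunction, it has simple poles at the two nodes of $C$ on $C_2$ and no other zeros or poles. These nodes lie over $0$ and $\infty$, so $u$ is constant. Both hypotheses of Lemma~\ref{lem:vertical} hold, because $\pi$ is a surjective morphism with generic fiber $\pp^1_{L(t)}$. Thus $(S,C)$ is of cluster type.

Finally, assume that $K_S^2=C^2\geq5$. If $b=1$, we blow up the node. The strict transform of $C$ has square $C^2-4>0$, so (1) applies. If $b=2$, then $C_1^2+C_2^2=C^2-4>0$, and (1) applies again. For $b\geq3$, we use induction on $b$. Since $\sum_i(C_i^2+2)=C^2>0$, some component has $C_i^2\geq-1$. If $C_i^2\geq0$, we apply (1) or (2). If $C_i^2=-1$, we contract $C_i$. The resulting pair is prepared, has $b-1$ components, and has larger $K^2$. We conclude by induction and Lemma~\ref{lem:bir}.
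\end{proof}

\begin{theorem}\label{thm:surface}
For a prepared pair $(S,C)$ over $L$, the following are equivalent:
\begin{enumerate}
\item[(a)] $(S,C)$ is of cluster type over $L$;
\item[(b)] $\Lambda(S)$ is of type $A$;
\item[(c)] every $K_S$-MMP ends with a Mori fiber space $S'$ with $K_{S'}^2\geq5$;
\item[(d)] some $K_S$-MMP ends with a Mori fiber space $S'$ with $K_{S'}^2\geq5$.
\end{enumerate}
If $S$ is smooth, they are also equivalent to the rationality of $S$ over $L$.
\end{theorem}

\begin{proof}
We begin by describing the MMP over $L$ (see~\cite{Tan18}). As $K_S\sim-C$ is not pseudo-effective, every $K_S$-MMP $h\colon S\to S'$ ends with a Mori fiber space. We have $K_S=h^*K_{S'}+\sum a_iE_i$, where the sum runs over all $h$-exceptional curves and every $a_i$ is positive. Since $S$ is canonical, $S'$ is canonical, and it is terminal at the points $h(E_i)$. So these points are smooth. This has two consequences. First, the pair $(S',h_*C)$ is prepared. Second, Lemma~\ref{lem:contraction} gives
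\begin{equation}\label{eq:mmp}
\Lambda(S)\simeq\Lambda(S')\oplus A,\quad\text{with $A$ of type $A$}.
\end{equation}

Assume (a). A torus chart gives a crepant birational map $(S,C)\dashrightarrow(\pp^2_L,\Sigma^2)$. The three coordinate lines are log canonical places of $(S,C)$. Hence they are divisors on a surface $S_1$ obtained from $S$ by repeatedly blowing up nodes of the boundary. Now every prime divisor of $\pp^2_L$ is a divisor on $S_1$. By Zariski's main theorem, the map $S_1\dashrightarrow\pp^2_L$ is a morphism. Lemma~\ref{lem:contraction}, applied to this morphism, shows that $\Lambda(S_1)$ is of type $A$. Applied to the blow-ups, it shows that $\Lambda(S_1)\simeq\Lambda(S)$. This proves (b).

The implication (b)$\Rightarrow$(c) follows from~\eqref{eq:mmp} and Lemma~\ref{lem:mfs}, and (c)$\Rightarrow$(d) is clear. If (d) holds, then $(S',h_*C)$ is of cluster type by Lemma~\ref{lem:ruling}.(3). So (a) holds by Lemma~\ref{lem:bir}.

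A cluster type surface is rational over $L$. Conversely, let $S$ be smooth and rational over $L$. We may run an MMP that ends with an $L$-minimal smooth surface $S'$. By Iskovskikh's theorem, an $L$-minimal smooth projective surface that is rational over $L$ satisfies $K_{S'}^2\geq5$ (see~\cite[Section 4]{Isk96}). This gives (d).
\end{proof}

When the boundary spans the Picard group, the criterion becomes numerical.

\begin{proposition}\label{prop:numerical}
Let $(S,C)$ be a prepared pair such that the components of $C$ span $\Pic(S)_\qq$. Then $\Lambda(S)=D^\perp$, and $(S,C)$ is of cluster type if and only if $|\det D^\perp|>\rank D^\perp$.
\end{proposition}

\begin{proof}
The first assertion is immediate. If $(S,C)$ is of cluster type, then $D^\perp\simeq\bigoplus_iA_{m_i}$ by Theorem~\ref{thm:surface}. Hence
\[
|\det D^\perp|=\prod_i(m_i+1)>\sum_im_i=\rank D^\perp.
\]
Here, the zero lattice has determinant one.

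Assume that $(S,C)$ is not of cluster type. Run a $K_S$-MMP, ending with a prepared pair $(S',C')$. This pair is not of cluster type, and $K_{S'}^2\leq4$. Let $b$ and $b'$ be the numbers of components of $C$ and $C'$.

We claim that $b'\leq\rho(S')$. If $\rho(S')=1$, then every component of $C'$ has positive square, so $b'=1$ by Lemma~\ref{lem:ruling}.(1). If $\rho(S')=2$, then $C'$ has at most two horizontal components, and every vertical component has square zero. So $b'\leq2$ by Lemma~\ref{lem:ruling}.(2).

By assumption, $b\geq\rho(S)$. Hence $b-b'\geq\rho(S)-\rho(S')$, and every step of the MMP contracts a component of the boundary. Such a component is geometrically irreducible and lies in the smooth locus, so each step is the blow-up of an $L$-point. By Lemma~\ref{lem:contraction} and Lemma~\ref{lem:mfs}, the lattice $D^\perp\simeq\Lambda(S')$ is $E_6$, $E_7$, $E_8$, or $D_m$ with $m\geq4$. In each case, $|\det D^\perp|\leq4\leq\rank D^\perp$.
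\end{proof}

\section{Surface fibrations over cluster type bases}

In this section, we prove Theorem~\ref{thm:main} and Theorem~\ref{thm:mmp}. What remains is to see that the monodromy cannot reverse the orientation of the boundary cycle. We deduce this from a statement about residues.

\begin{lemma}\label{lem:residue}
Let $f\colon(X,B)\to(Z,B_Z)$ be a crepant fibration of relative dimension $d$ between Calabi--Yau pairs of index one. Let $W$ be a log resolution of $(X,B)$. Let $V\subset W$ be a component of the intersection of $d$ distinct polar divisors of $\omega_X$, and assume that $V$ dominates $Z$. Then the iterated residue $\varrho\in\kk(V)^*$ of $\omega_\eta$ along $V$ is constant.
\end{lemma}

\begin{proof}
The morphism $g\colon V\to Z$ is generically finite, and the iterated residue of $\omega_X$ along $V$ is $\pm\varrho\,g^*\omega_Z$. Let $V'$ be the normalization of $Z$ in $\kk(V)$. Let $P'\subset V'$ be a prime divisor, which we also regard as a divisor on $V$. Let $P\subset Z$ be its image, $p$ a local equation of $P$, and $b$ the coefficient of $P$ in $B_Z$.

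The pair $(X,B+(1-b)f^*P)$ is log canonical over the generic point of $P$. Hence so is the sub-pair $(W,-\ddiv(p^{b-1}\omega_X))$. By adjunction, applied $d$ times, the residue $\varrho\,g^*(p^{b-1}\omega_Z)$ has at most a simple pole along $P'$. On the other hand, $p^{b-1}\omega_Z$ has a simple pole along $P$. By Lemma~\ref{lem:pullback}.(2), its pull-back has order exactly $-1$ along $P'$. Therefore $v_{P'}(\varrho)\geq0$. Thus $\varrho$ has no poles on the normal projective variety $V'$, and so it is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:mmp}]
Set $L=\kk(Z)$. By Theorem~\ref{thm:fibration}, the pair $(X,B)$ is of cluster type if and only if $(X_\eta,B_\eta)$ is of cluster type over $L$. In that case, (1) and (2) hold by Lemma~\ref{lem:split}. So we may assume (1) and (2) from now on.

We claim that $(X_\eta,B_\eta)$ is split. Given a node of $D$ and an ordering of its two branches, the form $\omega_\eta$ has a double residue in $\overline{L}^*$. Exchanging the branches changes its sign. Fix an orientation of the cycle $D$, and order the branches accordingly. By the residue theorem on the normalization of each component, all the nodes have the same double residue $\varrho$. As $\omega_\eta$ is defined over $L$, an element of $G$ that reverses the orientation sends $\varrho$ to $-\varrho$.

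Let $W$ be a log resolution of $(X,B)$. Its geometric generic fiber is an iterated blow-up of $Y$. Since $\dlog(x,y)=\dlog(x,y/x)$, the polar divisor of $\omega_\eta$ on this fiber still has a node with double residue $\pm\varrho$. This node gives a stratum $V\subset W$ as in Lemma~\ref{lem:residue}. Hence $\varrho\in\kk^*$, so $G$ preserves the orientation. The claim now follows from (2) and Lemma~\ref{lem:split}.(2).

Let $(S,C)$ be the prepared pair associated with $(X_\eta,B_\eta)$ in Lemma~\ref{lem:split}.(3). This is the surface in Theorem~\ref{thm:mmp}. The space $\Pic(S)_\qq$ is spanned by the components of $C$ and the pull-backs of Weil divisors on $X_\eta$. The components of $C$ are those of $D$, and every Weil divisor on $X_\eta$ extends to $X$. Therefore $\Lambda(S)=\Lambda(f)$. Both theorems now follow from Theorem~\ref{thm:surface}.
\end{proof}

\begin{remark}\label{rem:recover}
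Let us recover the earlier criteria for a prepared pair $(S,C)$.

If $\rho(S)=1$, then $S$ is already a Mori fiber space, and the condition is $K_S^2\geq5$. Suppose that $\rho(S)=2$ and $C=C_1+C_2$, and set $a_i=C_i^2$. If some $a_i$ is positive, then Lemma~\ref{lem:ruling}.(1) applies. If $a_1,a_2\leq0$, then $C_1$ and $C_2$ are not proportional, so they span $\Pic(S)_\qq$. By the Hodge index theorem and the unimodularity of $\Pic(Y)$,
\[
|\det D^\perp|\leq4-a_1a_2\leq4-a_1-a_2=\rank D^\perp.
\]
So the pair is not of cluster type. These are the two conditions of Theorem~\ref{thm:MY}.

If $L$ is algebraically closed, then $\Lambda(S)$ is the saturation of the lattice $R$ spanned by the exceptional curves of $Y\to S$. A lattice of type $A$ has no proper root sublattice of finite index. Hence $\Lambda(S)$ is of type $A$ if and only if the singularities of $S$ are of type $A$ and $R$ is primitive. This is the criterion of~\cite[Theorem 3.2]{MZ26}.
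\end{remark}

\section{Pairs of complexity two}

In this section, we construct the unit fibration and prove Theorem~\ref{thm:comp2}. The dominance and the connectedness of the fibers below also follow from Kawamata's theorem on quasi-Albanese maps~\cite{Kaw81}. We give an argument that computes the discriminant at the same time.

\begin{proposition}\label{prop:units}
Let $(X,B)$ be a Calabi--Yau pair of index one, and let $u_1,\dots,u_r$ be a basis of $\mathcal{O}(X\setminus B)^*/\kk^*$. Let $X'$ be the normalized graph of $(u_1,\dots,u_r)\colon X\dashrightarrow T=(\pp^1)^r$. Then $X'\to X$ only extracts log canonical places of $(X,B)$. If $(X',B')$ is the crepant pull-back and $B_T$ is the toric boundary, then $(X',B')\to(T,B_T)$ is a strict crepant fibration.
\end{proposition}

\begin{proof}
We may assume that $r>0$. We proceed in three steps.

\medskip
\textit{Step 1:} We show that $X'\to X$ only extracts log canonical places.

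\medskip
Suppose first that $(X,B)$ is dlt, and let $\Gamma$ be the normalized graph of a single unit $u$. Let $E\subset\Gamma$ be an exceptional divisor over $X$. As $\Gamma\to X\times\pp^1$ is finite, the center of $E$ on $X$ has codimension two. It lies in the indeterminacy locus of $u$, hence in both the divisor of zeros and the divisor of poles. So it is a component of the intersection of two components of $B$.

A dlt pair has simple normal crossings at the generic point of such a subvariety (see~\cite[Theorem 4.16]{Kol13}). There, $B=\{z_1z_2=0\}$ and $u$ is a unit times $z_1^a/z_2^b$. Thus $\Gamma$ is the normalized blow-up of the monomial ideal $(z_1^a,z_2^b)$, and $E$ is a log canonical place.

In general, we take a dlt modification, then the normalized graph of $u_1$, then a dlt modification, then the normalized graph of $u_2$, and so on. We obtain a model that only extracts log canonical places and on which all the $u_i$ are morphisms. This model dominates $X'$, which proves the assertion.

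\medskip
\textit{Step 2:} We compute the discriminant on the Stein factorization.

\medskip
Let $X'\to Z\xrightarrow{g}T$ be the Stein factorization, and set $s=\dim Z\geq1$. Let $\Delta$ be the reduced divisor $g^{-1}(B_T)$, and let $B_Z$ be the discriminant of $(X',B')\to Z$. A prime divisor of $X'$ that maps into $B_T$ is a zero or a pole of some $u_i$. By Step 1, it lies in $B'$. Hence $B_Z\geq\Delta$.

The canonical bundle formula gives $K_Z+B_Z+M_Z\sim_\qq0$, where $M_Z$ is the push-forward of a nef $\qq$-divisor from a birational model of $Z$ (see~\cite[Theorem 3.6]{FG14}). Therefore, for an ample divisor $H$ on $Z$,
\begin{equation}\label{eq:degree}
(K_Z+B_Z)\cdot H^{s-1}\leq0.
\end{equation}
For $J\subseteq\{1,\dots,r\}$ with $|J|=s$, consider the top form $\omega_J=\bigwedge_{j\in J}du_j/u_j$ on $Z$. If it is non-zero, then $\ddiv(\omega_J)+B_Z\geq\ddiv(\omega_J)+\Delta\geq0$. By~\eqref{eq:degree}, we get
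\begin{equation}\label{eq:div}
-\ddiv(\omega_J)=\Delta=B_Z.
\end{equation}
Since $g$ is finite, some $\omega_J$ is non-zero, say for $J=\{1,\dots,s\}$.

\medskip
\textit{Step 3:} We show that $g$ is an isomorphism.

\medskip
By~\eqref{eq:div}, all the forms $\omega_{J'}$ are constant multiples of $\omega_J$. If $r>s$, Cramer's rule gives $du_r/u_r=\sum_{j\leq s}c_j\,du_j/u_j$ with $c_j\in\kk$. Taking residues, we obtain a linear relation among the divisors of $u_1,\dots,u_r$, which is impossible. Hence $r=s$.

Now~\eqref{eq:div} says that $g$ is unramified in codimension one over $\Gm^r$. By purity of the branch locus, it is \'etale over $\Gm^r$. So $g^{-1}(\Gm^r)\to\Gm^r$ is an isogeny of tori. The characters of $g^{-1}(\Gm^r)$ are rational functions on $X$ whose divisors are supported on $B$. Up to scalars, they are therefore monomials in $u_1,\dots,u_r$. Thus $g$ has degree one, and so it is an isomorphism. By Step 2, the fibration $(X',B')\to(T,B_T)$ is crepant and strict.
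\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp2}]
By Proposition~\ref{prop:units} and Lemma~\ref{lem:bir}, it suffices to study the strict crepant fibration $f\colon(X',B')\to(T,B_T)$. Its relative dimension is $\cbar(X,B)$.

If $\cbar(X,B)=0$, then the generic fiber is a point, and Theorem~\ref{thm:fibration}.(i) gives (i).

Let $\cbar(X,B)=1$. If the pair is of cluster type, then the generic fiber is rational by Theorem~\ref{thm:fibration}.(ii). Conversely, assume that the general fiber is rational. On the geometric generic fiber, $\omega_\eta$ has two simple poles, with residues $\varrho$ and $-\varrho$. By Lemma~\ref{lem:residue}, we have $\varrho\in\kk^*$, so the Galois group cannot exchange the poles. Hence the generic fiber is $(\pp^1,\{0\}+\{\infty\})$ over $\kk(T)$. Theorem~\ref{thm:fibration}.(i) now gives (ii).

Part (iii) is Theorem~\ref{thm:main}.

Finally, assume that $c(X,B)=\cbar(X,B)=2$ and that (1) and (2) hold. Let $(S,C)$ be the prepared pair in the proof of Theorem~\ref{thm:main}. By~\eqref{eq:fine}, the components of $B$ span $\Cl_\qq(X)$. All the divisors extracted by $X'\to X$ and by $S\to X'_\eta$ lie in the boundary. So the components of $C$ span $\Pic(S)_\qq$, and the last assertion follows from Proposition~\ref{prop:numerical}.
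\end{proof}

\section{Examples and questions}\label{sec:ex}

In this section, we apply the criterion beyond complexity two, test the hypotheses of our theorems, and state two open problems.

\begin{example}\label{ex:cubics}
Let $V\subset\pp^4$ be a nodal cubic threefold. Let $H_0$ be a smooth hyperplane section, and let $C\subset H_0$ be a general tangent plane section, which is an irreducible nodal cubic. Let $H_\infty$ be a general hyperplane section containing $C$. Then $(V,H_0+H_\infty)$ is a Calabi--Yau pair of index one; it is log canonical along $H_0$ by inversion of adjunction.

The unit fibration $f$ is given by the pencil spanned by $H_0$ and $H_\infty$. The surface $Y$ is a smooth cubic and $D=C$, so (1) and (2) hold. The lattice $\Lambda(f)$ is the orthogonal complement of the image of $\Cl(V)$ in $\Pic(Y)$. We consider two choices of $V$.

\begin{enumerate}
\item[(a)] Let $V=\{x_0q_0+x_1q_1=0\}$ be a general cubic containing a plane. It has the small resolution
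\[
\{s_0x_1-s_1x_0=s_0q_0+s_1q_1=0\}\subset\pp^4\times\pp^1.
\]
By the Lefschetz theorem, $\Cl(V)$ has rank two. Its generators restrict to $-K_Y$ and to the class of a conic. Hence $\Lambda(f)\simeq D_5$, and the pair is not of cluster type.

\item[(b)] Let $V=\{\det N=0\}$, where $N$ is a general $3\times3$ matrix of linear forms. It has the small resolution $\{N(x)v=0\}\subset\pp^4\times\pp^2$, so $\Cl(V)$ again has rank two. Its generators restrict to $-K_Y$ and to the pull-back of a line under a blow-up $Y\to\pp^2$ of six points. Hence $\Lambda(f)\simeq A_5$, and the pair is of cluster type.
\end{enumerate}

Both pairs have complexity three, and both generic fibers are smooth cubic surfaces of Picard rank two with an irreducible nodal boundary. So the invariants used in Theorem~\ref{thm:MY} do not determine the answer in complexity three.
\end{example}

\begin{example}\label{ex:strict}
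We show that strictness cannot be dropped from Theorem~\ref{thm:main} or from Theorem~\ref{thm:fibration}.(ii), even over $\pp^1$.

Let $R\subset\pp^3$ be a smooth cubic surface and let $H$ be a general tangent plane. The pair $(\pp^3,H+R)$ has complexity two and coregularity zero. Its unit fibration $(X',B')\to\pp^1$ is given by the pencil spanned by $3H$ and $R$. The generic fiber is a smooth cubic surface with irreducible nodal boundary, and $\Lambda\simeq E_6$. By Theorem~\ref{thm:main} and Theorem~\ref{thm:mmp}, the pair is not of cluster type (cf.~\cite{AdSFM24}), and the generic fiber is not rational over $\kk(\pp^1)$.

Ducat proved that every Calabi--Yau pair of index one and coregularity zero on $\pp^3$ is crepant birational to a toric pair~\cite{Duc24}. A pair with this last property admits a crepant blow-up of cluster type~\cite[Section 5]{Mor26}. Let $(X'',B'')\to(X',B')$ be such a blow-up. Then $(X'',B'')\to(\pp^1,\{0\}+\{\infty\})$ is a crepant fibration whose total space is of cluster type. Its generic fiber is split and irrational, so (3) fails by Theorem~\ref{thm:surface}.
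\end{example}

\begin{example}
We show that the base must have index one. On $\pp^1\times\pp^1$, with coordinates $(t,y)$, let $B$ be the sum of the curves $\{t=y+y^{-1}\}$ and $\{t=\infty\}$. The pair is of cluster type by Lemma~\ref{lem:ruling}. The discriminant of the projection to the $t$-line is $\{\infty\}+\frac12\{2\}+\frac12\{-2\}$, which defines a Calabi--Yau pair of index two. The fiber over its non-klt locus lies in $B$. However, the boundary of the generic fiber is a single point of degree two, so the generic fiber is not of cluster type. Taking the product with $(\pp^1,\{0\}+\{\infty\})$, we obtain a surface fibration of cluster type for which (2) fails.
\end{example}

\begin{example}
The assumption on exceptional divisors in Theorem~\ref{thm:fibration}.(ii) is needed already in relative dimension zero. Let $Z=\{xyz=w^3\}\subset\pp^3$, and let $B_Z$ be an irreducible nodal hyperplane section contained in the smooth locus. As $\rho(Z)=1$ and $K_Z^2=3$, the pair $(Z,B_Z)$ is not of cluster type. Its minimal resolution is of cluster type by~\cite[Proposition 1.3]{GHK15}, and the resolution morphism is strict and crepant.
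\end{example}

Our results leave one case open in complexity three, namely $\Cl_\qq(X\setminus B)=0$. By Theorem~\ref{thm:fibration} and Proposition~\ref{prop:units}, it reduces to a problem about threefolds over function fields.

\begin{question}
Is there an analogue of Theorem~\ref{thm:surface} for three-dimensional Calabi--Yau pairs whose boundary components span $\Cl_\qq$?
\end{question}

Example~\ref{ex:strict} shows that extracting divisors over the boundary of the base can remove the obstruction given by $\Lambda(f)$. We do not know how many divisors are needed.

\begin{question}
Let $(X,B)$ be a pair of complexity two that is crepant birational to a toric pair but is not of cluster type. Can one bound, in terms of $\dim X$ and the lattice of the unit fibration, the least complexity of a crepant blow-up of $(X,B)$ that is of cluster type?
\end{question}

\end{document}
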